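\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}

\title{Low-rank integrators of every order with positivity,\\ conservation and an H-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct low-rank integrators for kinetic equations that keep the solution nonnegative, conserve total mass, momentum and energy, and satisfy the H-theorem, whenever the forward Euler method does. This holds at every fixed rank and for every order in time. The integrators rest on a new rank truncation, which maps a nonnegative matrix to a nonnegative matrix of prescribed rank with the same row and column sums and no larger entropy. Its $\ell^1$ error is at most $21$ times the sum of the discarded weighted singular values. For an input of rank $R$, a version with constant $O(\sqrt R)$ runs on the low-rank factors in nearly linear time. No lower bound on the entries or on the singular values is needed. We prove global error bounds that are robust to small singular values. We also show that the sum of singular values cannot be replaced by the Frobenius tail, and that local momentum conservation cannot be added to the H-theorem. The results apply to the nonlinear Boltzmann equation with discrete velocities.
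\end{abstract}

\section{Introduction}

Discretizing a kinetic equation in position and velocity gives a large matrix differential equation
\begin{equation}\label{eq:ode}
\dot X=F(X),\qquad X(0)=X_0\in\R^{n\times m},
\end{equation}
where $X_{ij}$ is the mass in cell $i$ with velocity $j$. After normalization, a physical solution lies in
\[
\cP=\Big\{Z\in\R^{n\times m}: Z_{ij}\ge0,\ \sum_{i,j}Z_{ij}=1\Big\}.
\]
Its total mass, momentum and energy are functions of the two marginals $\rho(Z)=Z\one$ and $\mu(Z)=Z^\top\one$. The H-theorem states that the entropy $H(Z)=\sum_{i,j}Z_{ij}\log Z_{ij}$, or a relative version of it, does not increase. Low-rank methods replace $X$ by a matrix of rank at most $r$ and work only with its factors.

The accuracy of these methods has been studied in depth. Dynamical low-rank approximation \cite{KL} has integrators whose errors do not depend on small singular values \cite{KLW,CKL,KV}. Nobile and Riffaud \cite{NR} reach high order by applying a Basis-Update \& Galerkin (BUG) step at each stage of a Runge--Kutta method, and further high-order constructions appear in \cite{HKS,ZH}. Step-truncation methods \cite{RDV} compress the result of a standard time step. Their ranks have recently been compared with best approximation ranks \cite{DSZ}.

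Much less is known about the physical structure:
\begin{itemize}
\item \emph{Conservation} is obtained by keeping the collision invariants in the velocity basis \cite{EJ,EOS,GQ}, as in the conservative variant of \cite{NR}. The solution can still become negative.
\item \emph{Positivity} is listed as an open problem in the survey \cite{Review}. Evolving a square root of the solution \cite{YL} is limited to special first-order equations \cite[Section~6.3]{Review}. Alternating projections have been studied numerically \cite{MB}. The closest works are the corrections for the Vlasov equation of Kormann, Nazarov and Wen \cite{KNW}, which can keep total mass and momentum, and the optimization-based post-processing of Wu, Becker, Qiu and Zhang \cite{WBQZ}, which keeps the local moments. To our knowledge, no method guarantees positivity at a prescribed rank, at nearly linear cost and with a dimension-free error bound.
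\item \emph{Stability} is known for quadratic energies \cite{KEC}. We know of no low-rank integrator with a proven H-theorem.
\end{itemize}
The difficulty is that a truncated singular value decomposition (SVD) destroys both positivity and the entropy inequality, while even inspecting all entries of the result costs more than a low-rank time step.

In this work, we obtain all three properties together. The main result is Theorem~\ref{thm:trunc}: every $Z\in\cP$ can be truncated to any rank $r\ge1$ so that nonnegativity and both marginals are kept exactly and the entropy does not increase. The error is controlled by the discarded singular values. The idea is to smooth the retained singular vectors with two Markov kernels. This does not raise the rank or change the marginals, and it dissipates entropy. We choose the jump rates from the \emph{discarded} singular vectors, and a Harnack inequality shows that the smoothing compensates for the truncation. Theorems~\ref{thm:structure}--\ref{thm:apriori} turn this into integrators of every order.

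Several ingredients are borrowed. The weighted SVD is the canonical expansion of a bivariate distribution \cite{Lan}. Shrinking towards a positive state is the principle of the Zhang--Shu limiter \cite{ZS}. Repairing marginals by diagonal scalings and a low-rank term is familiar from optimal transport \cite{AWR}. Row norms are estimated with Lewis weights \cite{CP}, and the time stepping follows the strong stability preserving (SSP) principle \cite{SO}.

Section~\ref{sec:method} defines the truncation and the integrators. Section~\ref{sec:analysis} proves their properties and gives two lower bounds. Section~\ref{sec:appl} verifies the hypotheses for three kinetic models, and Section~\ref{sec:concl} discusses limitations.

\section{Markov low-rank integrators}\label{sec:method}

\subsection{Markov truncation}\label{sec:trunc}

Let $Z\in\cP$ have rank $R$ and marginals $\rho,\mu$. Zero rows and columns of $Z$ stay zero and are removed, so $\rho,\mu>0$. We write $\E_i$ for the average over $i$ with weights $\rho_i$, $\E_j$ for the average over $j$ with weights $\mu_j$, and $\E=\E_i\E_j$. We set $\norm{A}_1=\sum_{i,j}|A_{ij}|$ and $x_+=\max(x,0)$. The array
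\[
c_{ij}=\frac{Z_{ij}}{\rho_i\mu_j}-1
\]
satisfies $c\ge-1$ and $\E_ic=\E_jc=0$. Its SVD in $L^2(\rho)\otimes L^2(\mu)$ is
\begin{equation}\label{eq:svd}
c_{ij}=\sum_{l=2}^R\sigma_l\,u_l(i)\,v_l(j),\qquad \sigma_2\ge\dots\ge\sigma_R>0,
\end{equation}
with orthonormal functions $u_l$ and $v_l$ of mean zero. The matrix with entries $Z_{ij}/\sqrt{\rho_i\mu_j}$ has spectral norm $1$ by the Cauchy--Schwarz inequality, and its nonzero singular values are $\sigma_1=1,\sigma_2,\dots,\sigma_R$. We define the tail
\[
\nu_r(Z)=\sum_{l>r}\sigma_l .
\]

For rates $\omega\in[0,\infty)^n$, consider the generator and its resolvent
\begin{equation}\label{eq:kernel}
(L_\omega\psi)_i=\sum_{i'}\rho_{i'}(\omega_i+\omega_{i'})(\psi_{i'}-\psi_i),\qquad K_\omega=(I-L_\omega)^{-1}.
\end{equation}
For $\omega'\in[0,\infty)^m$, the operators $L_{\omega'}$ and $K_{\omega'}$ act on the index $j$ and are defined in the same way with $\mu$.

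\begin{algo}[Markov truncation $Y=\cT_r(Z)$]\label{alg:trunc}\leavevmode
\begin{enumerate}
\item Compute \eqref{eq:svd} and set
\[
\nu=\nu_r(Z),\qquad a_i^2=\sum_{l>r}\sigma_lu_l(i)^2,\qquad b_j^2=\sum_{l>r}\sigma_lv_l(j)^2 .
\]
\item For some $\kappa\ge1$, compute numbers $\Delta_i,\Delta_j'$ with
\begin{equation}\label{eq:Delta}
\Delta_i\le\tfrac12\E_j|c_{ij}|\le\kappa\Delta_i,\qquad \Delta'_j\le\tfrac12\E_i|c_{ij}|\le\kappa\Delta'_j .
\end{equation}
Set $\Delta=\E_i\Delta_i$. If $\Delta\le2\nu$, return $Y=\rho\mu^\top$.
\item Otherwise set $\theta=2\nu/\Delta$, $d_i=\max(\Delta_i,\Delta/2)$, $d'_j=\max(\Delta'_j,\Delta/2)$ and
\[
\omega_i=\frac{a_i^2}{(1-\theta)d_i},\qquad \omega'_j=\frac{b_j^2}{(1-\theta)d'_j}.
\]
\item Return, in factored form,
\[
Y_{ij}=\rho_i\mu_j(1+y_{ij}),\qquad y_{ij}=(1-\theta)\sum_{2\le l\le r}\sigma_l\,(K_\omega u_l)(i)\,(K_{\omega'}v_l)(j).
\]
\end{enumerate}
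\end{algo}

If $R\le r$, the algorithm returns $Z$.

\subsection{Extension to high-order explicit Runge--Kutta methods}

Fix $\tau>0$ such that the forward Euler map
\[
G(Y)=Y+\tau F(Y)
\]
has the properties to be preserved, and let $h>0$ be the step size. A \emph{convex scheme} with $s$ stages is given by coefficients $\alpha_{ij},\beta_{ij}\ge0$, $1\le j<i\le s+1$, which may depend on $h/\tau$ and satisfy
\begin{equation}\label{eq:convex}
\sum_{j<i}(\alpha_{ij}+\beta_{ij})=1,\qquad \sum_{j<i}\beta_{ij}\le c_*\,h/\tau
\end{equation}
for a constant $c_*$.

\begin{algo}[Markov low-rank integrator]\label{alg:int}
Start from $Y_0\in\cP$ of rank at most $r$, for instance $Y_0=\cT_r(X_0)$. For $k=0,1,\dots$, set $Y_{k1}=Y_k$ and, for $i=2,\dots,s+1$,
\[
Z_{ki}=\sum_{j<i}\big(\alpha_{ij}Y_{kj}+\beta_{ij}G(Y_{kj})\big),\qquad Y_{ki}=\cT_r(Z_{ki}).
\]
Then set $Y_{k+1}=Y_{k,s+1}$. Any truncation with $i\le s$ may be omitted.
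\end{algo}

We write $\Psi_h$ for one step without any truncation, $\Phi_t$ for the flow of \eqref{eq:ode}, and $t_k=kh$. The scheme has order $p$ if $\Psi_h-\Phi_h=O(h^{p+1})$ uniformly on $\cP$.

Every SSP Runge--Kutta method is a convex scheme when $h/\tau$ is at most its SSP coefficient \cite{SO}. Such explicit methods have order at most four \cite{RS}. For higher orders we use an integrating factor, in the spirit of \cite{DP,HS}. Take an explicit Runge--Kutta method with nonnegative coefficients $A_{ij}$, where row $s+1$ holds the weights. Define $\zeta_1=1$ and
\begin{equation}\label{eq:homog}
\zeta_i=1+\frac h\tau\sum_{j<i}A_{ij}\zeta_j,\qquad \alpha_{i1}=\frac1{\zeta_i},\qquad \alpha_{ij}=0\ \ (j>1),\qquad \beta_{ij}=\frac h\tau\,\frac{A_{ij}\zeta_j}{\zeta_i}.
\end{equation}
Lemma~\ref{lem:order} shows that this gives convex schemes of every order.

\subsection{Locally conservative variant}\label{sec:local}

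The truncation $\cT_r$ keeps the local density, and the total momentum and energy. Some applications need all local moments $ZW$, where $W\in\R^{m\times q}$ has $\one$ in its range. Proposition~\ref{prop:sharp} shows that the entropy inequality must then be given up. Positivity can be kept if the conservative component of \cite{EJ,GQ,NR} is positive.

Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the range of $W$, applied to each row. For an orthonormal basis $(\phi_l)$ of that range, let $\Lambda=\max_j\sum_l\phi_l(j)^2$. Put $f=1+c$ and $\bar f=\Pi f$, and suppose that a number $\gamma>0$ with $\bar f\ge\gamma$ is known. Split $f-\bar f=g+e$, where $g$ consists of the first $r-1$ terms of its SVD in $L^2(\rho)\otimes L^2(\mu)$. Form $a_i,b_j$ from the singular triples of $e$ as in Algorithm~\ref{alg:trunc}. Then set
\begin{equation}\label{eq:local}
\begin{gathered}
\varphi'_j=\frac{\gamma}{\gamma+b_j^2/2},\qquad w=\Pi\big((1-\varphi')g\big),\qquad M_i=\big(\Lambda\,\E_jw_{ij}^2\big)^{1/2},\\
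\varphi_i=\frac{\gamma}{\gamma+a_i^2/2+M_i},\qquad
Y_{ij}=\rho_i\mu_j\big(\bar f_{ij}+\varphi_i(\varphi'_jg_{ij}+w_{ij})\big).
\end{gathered}
\end{equation}

\subsection{Computational cost}

Suppose that $Z$ is given by two factors with $R$ columns. We count arithmetic operations, with $O(R^3)$ for an $R\times R$ SVD. Step~1 of Algorithm~\ref{alg:trunc} needs two thin QR factorizations and one such SVD. By \eqref{eq:explicit} below, step~4 takes $O((n+m)r)$ operations. Exact norms in step~2 give $\kappa=1$ but require all entries. Lemma~\ref{lem:lewis} gives $\kappa=\sqrt{2R}$ from the factors alone. The total cost is then
\[
O\big((n+m)R^2\log\log(n+m)\big),
\]
which is that of a standard truncation up to the double logarithm. The algorithm is deterministic. The variant \eqref{eq:local} costs $O((n+m)(R+q)^2)$.

\section{Structure preservation and convergence analysis}\label{sec:analysis}

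\subsection{Assumptions and preliminary results}

The following assumption concerns only the time integration. It is not used in Section~\ref{sec:est}.

\begin{assumption}\label{ass:euler}
The map $F$ is smooth near $\cP$, and $G(\cP)\subset\cP$. There is $\ell\ge0$ such that
\[
\norm{G(Y)-G(Y')}_1\le(1+\ell\tau)\norm{Y-Y'}_1\qquad\text{for all }Y,Y'\in\cP .
\]
\end{assumption}

The constant $\ell$ is a one-sided Lipschitz constant. It vanishes if $G$ is a Markov matrix, however fine the mesh is.

\begin{lemma}\label{lem:flow}
Under Assumption~\ref{ass:euler}, $\Phi_t(\cP)\subset\cP$ and $\norm{\Phi_t(Y)-\Phi_t(Y')}_1\le e^{\ell t}\norm{Y-Y'}_1$ for $Y,Y'\in\cP$ and $t\ge0$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:ode} is equivalent to
\[
X(t)=e^{-t/\tau}X(0)+\frac1\tau\int_0^te^{-(t-t')/\tau}G(X(t'))\,dt' .
\]
The right-hand side is a convex combination, so the Picard iterates and their limit stay in $\cP$. The estimate follows from Gr\"onwall's inequality for $e^{t/\tau}\norm{\Phi_t(Y)-\Phi_t(Y')}_1$.
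\end{proof}

\begin{lemma}\label{lem:order}
For every $p$ there is a convex scheme of order $p$ that satisfies \eqref{eq:convex} for all $h>0$.
\end{lemma}
\begin{proof}
By Appendix~\ref{app:rk}, there is an explicit Runge--Kutta method of order $p$ with nonnegative coefficients. Apply it to
\[
\dot{\widetilde X}=\frac\zeta\tau\,G(\widetilde X/\zeta),\qquad \dot\zeta=\frac\zeta\tau,\qquad (\widetilde X,\zeta)(0)=(Y,1).
\]
The exact solution satisfies $\widetilde X(t)/\zeta(t)=\Phi_t(Y)$. The quotients $\widetilde X_i/\zeta_i$ of the numerical stages are the stages of \eqref{eq:homog}, so that scheme has order $p$. Its coefficients sum to one in each stage. Each $\zeta_i$ is a polynomial in $h/\tau$ with constant term $1$. Hence $\sum_j\beta_{ij}=1-1/\zeta_i\le\min(1,\zeta_i-1)\le c_*h/\tau$.
\end{proof}

The next lemma contains the Harnack inequality on which the construction depends.

\begin{lemma}\label{lem:kernel}
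The operator $K_\omega$ is self-adjoint in $L^2(\rho)$, has nonnegative entries and fixes constants. In particular, it preserves means and is a contraction in $L^1(\rho)$. If $\chi\ge0$ and $\psi=K_\omega\chi$, then
\begin{equation}\label{eq:harnack}
\E_i[\omega\psi]\le(1+\E_i\omega)\min_i\psi_i .
\end{equation}
If $\E_i\chi=0$, then
\begin{equation}\label{eq:explicit}
L_\omega\chi=\E_i[\omega\chi]-(\omega+\E_i\omega)\chi,\qquad
K_\omega\chi=\lambda\Big(\chi-\frac{\E_i[\lambda\chi]}{\E_i\lambda}\Big),\qquad \lambda=\frac1{1+\E_i\omega+\omega}.
\end{equation}
\end{lemma}
\begin{proof}
The operator $-L_\omega$ is self-adjoint, with quadratic form $\frac12\sum_{i,i'}\rho_i\rho_{i'}(\omega_i+\omega_{i'})(\psi_i-\psi_{i'})^2\ge0$. So $K_\omega$ exists, is self-adjoint and fixes constants. Let $\chi\ge0$, and let $\psi$ attain its minimum at $i_0$. Then
\[
\psi_{i_0}=\chi_{i_0}+(L_\omega\psi)_{i_0}\ge\E_i[\omega(\psi-\psi_{i_0})]\ge0 .
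\]
This proves nonnegativity and \eqref{eq:harnack}. The first formula in \eqref{eq:explicit} follows from \eqref{eq:kernel}. If $\E_i\chi=0$, then $\psi=K_\omega\chi$ has mean zero, so this formula shows that $\psi/\lambda-\chi$ is constant. The constant is determined by $\E_i\psi=0$.
\end{proof}

\subsection{Truncation estimates}\label{sec:est}

\begin{theorem}[Markov truncation]\label{thm:trunc}
Let $Z\in\cP$, $r\ge1$ and $Y=\cT_r(Z)$. Then:
\begin{enumerate}
\item[(i)] $Y\in\cP$, $\rank Y\le r$, and $Y$ has the same marginals $\rho,\mu$ as $Z$.
\item[(ii)] For every convex function $\phi:[0,\infty)\to\R$,
\[
\sum_{i,j}\rho_i\mu_j\,\phi\Big(\frac{Y_{ij}}{\rho_i\mu_j}\Big)\le\sum_{i,j}\rho_i\mu_j\,\phi\Big(\frac{Z_{ij}}{\rho_i\mu_j}\Big).
\]
In particular, $H(Y)\le H(Z)$.
\item[(iii)] $\norm{Y-Z}_1\le(1+20\kappa)\,\nu_r(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality for $H$ follows from the case $\phi(x)=x\log x$, because the two sums are then $H(Y)$ and $H(Z)$ minus the same function of $\rho,\mu$.

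Every row and column of $c$ has mean zero, so its positive and negative parts have equal means. Thus \eqref{eq:Delta} gives
\begin{equation}\label{eq:pm}
\E_j(\pm c_{ij})_+\ge\Delta_i,\qquad \E_i(\pm c_{ij})_+\ge\Delta'_j,\qquad \E(\pm c)_+\ge\Delta,\qquad \E|c|\le2\kappa\Delta .
\end{equation}
If $\Delta\le2\nu$, then $Y=\rho\mu^\top$. In this case (i) is clear, (ii) is Jensen's inequality, and $\norm{Y-Z}_1=\E|c|\le4\kappa\nu$. From now on $0\le\theta<1$.

\emph{Step 1: rank, marginals and a bound for the tail.} Write $c=g+e$, where $g$ contains the terms $l\le r$ of \eqref{eq:svd}. Let $K=K_\omega K_{\omega'}$. The two factors act on different indices and commute, and $y=(1-\theta)Kg$. By Lemma~\ref{lem:kernel}, $\E_iy=\E_jy=0$. So $Y$ has marginals $\rho,\mu$, and its rank is at most $1+(r-1)$.

The Cauchy--Schwarz inequality and the orthonormality of the singular vectors give
\begin{equation}\label{eq:env}
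|e_{ij}|\le a_ib_j,\qquad \E_ia^2=\E_jb^2=\nu,\qquad \E|e|\le\nu .
\end{equation}
Since $d_i,d_j'\ge\Delta/2$, we have
\begin{equation}\label{eq:mean}
\E_i\omega\le\frac\theta{1-\theta},\qquad \E_j\omega'\le\frac\theta{1-\theta}.
\end{equation}
The inequality of arithmetic and geometric means yields
\begin{equation}\label{eq:amgm}
|e_{ij}|\le\frac12\Big(a_i^2\frac{d'_j}{d_i}+b_j^2\frac{d_i}{d'_j}\Big)=\frac{1-\theta}2\big(\omega_id'_j+\omega'_jd_i\big).
\end{equation}

\emph{Step 2: for every $z\ge0$,}
\begin{equation}\label{eq:hinge}
\E(y-z)_+\le\E(c-z)_+ .
\end{equation}
Let $\chi$ be the indicator of $\{y>z\}$ and put $\psi=(1-\theta)K\chi$. Then $0\le\psi\le1-\theta$ and $\E\psi\le\E\chi$. As $K$ is self-adjoint,
\begin{align*}
\E(y-z)_+&=\E[g\psi]-z\,\E\chi\le\E[(c-z)\psi]+\E[|e|\psi]\\
&\le(1-\theta)\,\E(c-z)_+-\E[(z-c)_+\psi]+\E[|e|\psi].
\end{align*}
It therefore suffices to prove
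\begin{equation}\label{eq:goal}
\E[|e|\psi]\le\theta\,\E(c-z)_++\E[(z-c)_+\psi].
\end{equation}

If $z\le\Delta/2$, then $\E(c-z)_+\ge\E c_+-z\ge\Delta/2$ by \eqref{eq:pm}. Hence $\E[|e|\psi]\le\nu=\theta\Delta/2\le\theta\,\E(c-z)_+$, which gives \eqref{eq:goal}.

Now let $z>\Delta/2$ and fix a column $j$. Jensen's inequality gives $\E_i(z-c_{ij})_+\ge z$. Also $\E_i(z-c_{ij})_+\ge\E_i(-c_{ij})_+\ge\Delta_j'$. Therefore $\E_i(z-c_{ij})_+\ge d'_j$. Column $j$ of $\psi$ is the image of a nonnegative vector under $K_\omega$. By \eqref{eq:harnack} and \eqref{eq:mean},
\[
(1-\theta)\,d'_j\,\E_i[\omega_i\psi_{ij}]\le d'_j\min_i\psi_{ij}\le\E_i[(z-c_{ij})_+\psi_{ij}].
\]
Each row of $\psi$ is the image of a nonnegative vector under $K_{\omega'}$, so in the same way
\[
(1-\theta)\,d_i\,\E_j[\omega'_j\psi_{ij}]\le\E_j[(z-c_{ij})_+\psi_{ij}].
\]
We average the first inequality over $j$ and the second over $i$, and use \eqref{eq:amgm}. This gives $\E[|e|\psi]\le\E[(z-c)_+\psi]$, and \eqref{eq:goal} follows.

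\emph{Step 3: positivity and entropy.} Step~2 applies equally to $(-c,-g,-e,-y)$. Hence $\E(z-y)_+\le\E(z-c)_+$ for all $z\le0$. For $z=-1$ the right-hand side vanishes, so $y\ge-1$ and $Y\ge0$. Moreover, $(x-z)_+=(z-x)_++x-z$ and $\E y=\E c=0$, so \eqref{eq:hinge} holds for all real $z$. On the finite set of values of $y$ and $c$, the function $x\mapsto\phi(1+x)$ agrees with its piecewise linear interpolant. The interpolant is an affine function plus a nonnegative combination of functions $(x-z)_+$. This proves (ii).

\emph{Step 4: error.} We have $\norm{Y-Z}_1=\E|y-c|$ and
\[
y-c=(1-\theta)(Kc-c)-(1-\theta)Ke-\theta c .
\]
The last two terms contribute at most $\nu$ and $2\theta\kappa\Delta=4\kappa\nu$. Since $K_\omega-I=K_\omega L_\omega$, and both kernels are $L^1$ contractions,
\[
\E|Kc-c|\le\E|L_\omega c|+\E|L_{\omega'}c| .
\]
By \eqref{eq:Delta}, $\E_j|c_{ij}|\le2\kappa d_i$, so $(1-\theta)\E[\omega|c|]\le2\kappa\nu$. Then \eqref{eq:explicit} and \eqref{eq:mean} give
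\[
(1-\theta)\,\E|L_\omega c|\le2(1-\theta)\,\E[\omega|c|]+\theta\,\E|c|\le8\kappa\nu .
\]
The same bound holds for $L_{\omega'}$. The four contributions add up to $(1+20\kappa)\nu$.
\end{proof}

\begin{proposition}[Locally conservative variant]\label{prop:local}
In the setting of Section~\ref{sec:local}, the matrix \eqref{eq:local} satisfies
\[
Y\in\cP,\qquad YW=ZW,\qquad \rank Y\le r+q-1,\qquad \norm{Y-Z}_1\le10\Lambda\gamma^{-2}\nu_r(Z).
\]
\end{proposition}
\begin{proof}
Since $f-\bar f=(I-\Pi)c$, the singular values of $e$ have a sum $\nu\le\nu_r(Z)$, and \eqref{eq:env} holds. We have $\Pi g=0$, so $g':=\varphi'g+w=(I-\Pi)(\varphi'g)$ has rank at most $r-1$ and satisfies $\Pi g'=0$. This gives the rank bound and $YW=ZW$.

Using $f\ge0$, $|e|\le(a^2+b^2)/2$ and $(1-\varphi')\gamma=\varphi'b^2/2$, we obtain
\[
\bar f+\varphi'g=(1-\varphi')\bar f+\varphi'(f-e)\ge-a^2/2 .
\]
Also $|w_{ij}|\le M_i$ by the Cauchy--Schwarz inequality. Therefore
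\[
\bar f+\varphi g'=(1-\varphi)\bar f+\varphi(\bar f+g')\ge(1-\varphi)\gamma-\varphi(a^2/2+M)=0 .
\]

For the error, note that $f$ and $\bar f$ have all row and column means equal to $1$, and that $\gamma\le1\le\Lambda$. From $|g|\le f+\bar f+|e|$ and $1-\varphi'\le b^2/(2\gamma)$ we get
\[
J:=\E[(1-\varphi')|g|]\le\nu/\gamma+\nu\le2\nu/\gamma .
\]
Since $\norm{\Pi x}_{L^2(\mu)}\le\sqrt\Lambda\,\E_j|x|$, we have $\E_iM\le\Lambda J$. Hence $\E|g'-(f-\bar f)|\le J+\Lambda J+\nu\le5\Lambda\nu/\gamma$. Finally, $\E_j|f-\bar f|\le2$ gives
\[
\E[(1-\varphi)|f-\bar f|]\le(\nu+2\Lambda J)/\gamma\le5\Lambda\nu/\gamma^2 .
\]
The sum of the last two bounds dominates $\E|\bar f+\varphi g'-f|=\norm{Y-Z}_1$.
\end{proof}

The next result shows that neither the error measure nor the list of preserved quantities in Theorem~\ref{thm:trunc} can be improved in the obvious way.

\begin{proposition}[Lower bounds]\label{prop:sharp}\leavevmode
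\begin{enumerate}
\item[(a)] For $n=m\ge100$ there are $Z\in\cP$ with uniform marginals and $\eta>0$ with the following properties. We have $\nu_3(Z)\le\eta$ and $(\sum_{l>3}\sigma_l^2)^{1/2}\le\eta/\sqrt{n-1}$, and some matrix of rank $3$ is at $\ell^1$ distance $2\eta/n$ from $Z$. Yet every nonnegative $Y$ of rank at most $3$ satisfies $\norm{Y-Z}_1\ge\eta/100$.
\item[(b)] Let $v\in\R^m$ have distinct entries. There are $Z\in\cP$ of full rank, with $\nu_1(Z)$ arbitrarily small, such that $Y=Z$ is the only $Y\in\cP$ with $Y\one=Z\one$, $Yv=Zv$ and $H(Y)\le H(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Put $\eta=(1-\cos(2\pi/n))/2$ and
\[
B_{ij}=1-(1+\eta)\cos\frac{2\pi(i-j)}n,\qquad n^2Z_{ij}=B_{ij}+\eta\,\frac{n\delta_{ij}-1}{n-1}.
\]
The diagonal of $Z$ vanishes. For $i\ne j$ we have $B_{ij}\ge1-(1+\eta)(1-2\eta)\ge\eta$. So $Z\in\cP$, with uniform marginals. The matrix is circulant, and Fourier diagonalization gives $\sigma_l=\eta/(n-1)$ for $l=4,\dots,n$. Also $\rank B=3$ and $\norm{Z-B/n^2}_1=2\eta/n$.

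Let $Y\ge0$ have rank at most $3$. Then $P=n^2Y-B$ has rank at most $6$, and $P_{ii}\ge\eta$. Each $7\times7$ principal submatrix of $P$ is singular and hence not strictly diagonally dominant. The absolute values of its $42$ off-diagonal entries therefore sum to at least $\eta$. Averaging over these submatrices shows that the mean of $|P_{ij}|$ over $i\ne j$ is at least $\eta/42$. Thus
\[
\norm{Y-Z}_1\ge\frac{n-1}n\Big(\frac\eta{42}-\frac\eta{n-1}\Big)\ge\frac\eta{100}.
\]

(b) Take $Z_{ij}$ proportional to $e^{x_iv_j}$ with distinct $x_i$. This generalized Vandermonde matrix has full rank, and $\nu_1(Z)\to0$ as $x\to0$. The constraints on $Y$ imply $\sum Y_{ij}\log Z_{ij}=H(Z)$. Hence $H(Y)-H(Z)=\sum Y_{ij}\log(Y_{ij}/Z_{ij})$, which is positive unless $Y=Z$.
\end{proof}

\subsection{Main theorems for the integrator}

We call $\cH:\cP\to\R$ an \emph{entropy} if it is convex and has the form $\cH(Y)=\sigma H(Y)+V(\rho(Y),\mu(Y))$, with a constant $\sigma\ge0$ and any function $V$. Examples are $H$ and the relative entropy with respect to a positive product distribution, such as a global Maxwellian. By Theorem~\ref{thm:trunc}, $\cH(\cT_r(Z))\le\cH(Z)$ for every entropy.

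\begin{theorem}[Structure preservation]\label{thm:structure}
Suppose that Assumption~\ref{ass:euler} holds. For every convex scheme and every $r\ge1$, Algorithm~\ref{alg:int} has the following properties.
\begin{enumerate}
\item[(i)] All stages belong to $\cP$, and $\rank Y_k\le r$.
\item[(ii)] The matrix $Y_{k+1}$ has the same marginals as $Y_k+\sum_j\gamma_jF(Y_{kj})$, where the $\gamma_j$ are the weights of the untruncated scheme in Butcher form, including the step size. In particular, every linear function of the marginals that vanishes on $F(\cP)$ is conserved exactly.
\item[(iii)] Let $\cH$ be an entropy with $\cH(G(Y))\le(1-\lambda\tau)\cH(Y)$ on $\cP$, where $0\le\lambda\tau\le1$. Then
\[
\cH(Y_{k+1})\le P_h\,\cH(Y_k),
\]
where $P_h$ is the amplification factor of the scheme for $\dot x=-\lambda x$. For $\lambda=0$, this is the H-theorem $\cH(Y_{k+1})\le\cH(Y_k)$.
\end{enumerate}
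\end{theorem}
\begin{proof}
We use induction over the stages. Each $Z_{ki}$ is a convex combination of elements of $\cP$, so Theorem~\ref{thm:trunc} applies and gives (i).

For (ii), define $\gamma_{ij}=\tau\beta_{ij}+\sum_{j<l<i}(\alpha_{il}+\beta_{il})\gamma_{lj}$. Marginals are linear and are not changed by truncation. By induction, $Y_{ki}$ has the marginals of $Y_k+\sum_{j<i}\gamma_{ij}F(Y_{kj})$. Take $\gamma_j=\gamma_{s+1,j}$.

For (iii), Theorem~\ref{thm:trunc} and convexity give
\[
\cH(Y_{ki})\le\cH(Z_{ki})\le\sum_{j<i}\big(\alpha_{ij}+(1-\lambda\tau)\beta_{ij}\big)\cH(Y_{kj}).
\]
The coefficients are nonnegative and are those of the scheme applied to $\dot x=-\lambda x$.
\end{proof}

Thus, at every rank, the integrator inherits the entropy decay that the forward Euler estimate gives for the full scheme. We turn to the error. Let $\xi_{ki}=(1+20\kappa)\nu_r(Z_{ki})$ if stage $i$ of step $k$ is truncated, and $\xi_{ki}=0$ otherwise. These numbers are available during the computation. Let $\delta=\norm{Y_0-X_0}_1$, with $X_0\in\cP$.

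\begin{theorem}[A posteriori error bound]\label{thm:apost}
Under Assumption~\ref{ass:euler}, the full-rank numerical solution $X_N=\Psi_h^N(X_0)$ satisfies
\[
\norm{Y_N-X_N}_1\le e^{sc_*\ell t_N}\Big(\delta+\sum_{k<N}\sum_{i=2}^{s+1}\xi_{ki}\Big).
\]
\end{theorem}
\begin{proof}
Let $E_i$ be the $\ell^1$ distance between the $i$th stages of the two methods in step $k$. By Assumption~\ref{ass:euler}, \eqref{eq:convex} and Theorem~\ref{thm:trunc},
\[
E_i\le\sum_{j<i}\big(\alpha_{ij}+(1+\ell\tau)\beta_{ij}\big)E_j+\xi_{ki}\le(1+c_*\ell h)\max_{j<i}E_j+\xi_{ki}.
\]
Hence $E_{s+1}\le e^{sc_*\ell h}(E_1+\sum_i\xi_{ki})$. Iterating over $k$ gives the claim.
\end{proof}

The constant in Theorem~\ref{thm:apost} involves neither $\tau$ nor the Lipschitz constant of $F$. If all $\xi_{ki}\le h\gamma_r$, it gives the bound $C(\delta+\gamma_r+h^p)$ for $\norm{Y_N-X(t_N)}_1$, which has the form of \cite[Theorem~2]{NR}. For an a priori bound that does not refer to the computed truncation errors, we use a standard hypothesis on the exact flow.

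\begin{assumption}\label{ass:lowrank}
Only the last stage is truncated, $\rank\Psi_h(Y_k)\le R$, and $\kappa\le\sqrt{2R}$. There are positive probability vectors $\bar\rho,\bar\mu$ and constants $\vartheta\in(0,1]$, $C_L$ and $\varepsilon_r$ such that, with $\norm{A}_w^2=\sum_{i,j}A_{ij}^2/(\bar\rho_i\bar\mu_j)$ and for all $k<N$:
\begin{enumerate}
\item[(a)] $\rho(Y_{k+1})\ge\vartheta\bar\rho$ and $\mu(Y_{k+1})\ge\vartheta\bar\mu$;
\item[(b)] $\norm{\Psi_h(Y_k)-\Phi_h(Y_k)}_w\le C_Lh^{p+1}$;
\item[(c)] $\min_{\rank A\le r}\norm{\Phi_h(Y_k)-A}_w\le h\,\varepsilon_r$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition (b) is the order of the scheme. Condition (c) is the low-rank hypothesis of \cite{LCK} after a rescaling of rows and columns. It is implied by the usual bound on the tangent-space projection error \cite[Section~2.2]{LCK}. Condition (a) is automatic if $\bar\rho,\bar\mu$ are the marginals of $Y_0$ and $c_*h\le\tau/2$. Indeed, $Z_{ki}\ge\sum_j\alpha_{ij}Y_{kj}$ with $\sum_j\alpha_{ij}\ge1-c_*h/\tau$, and truncation keeps the marginals. So $\vartheta=e^{-2sc_*t_N/\tau}$ is always admissible.
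\end{remark}

\begin{theorem}[Global error bound]\label{thm:apriori}
Under Assumptions~\ref{ass:euler} and~\ref{ass:lowrank}, for $t_N\le T$,
\[
\norm{Y_N-X(t_N)}_1\le e^{\ell T}\Big(\delta+\frac{31\,TR}{\vartheta}\big(\varepsilon_r+C_Lh^p\big)\Big).
\]
In particular, the bound does not depend on the singular values of the solution.
\end{theorem}
\begin{proof}
Let $Z=\Psi_h(Y_k)$. It has the same marginals as $Y_{k+1}$. The Eckart--Young theorem and (a)--(c) give
\[
\nu_r(Z)\le\sqrt R\Big(\sum_{l>r}\sigma_l^2\Big)^{1/2}\le\frac{\sqrt R}{\vartheta}\min_{\rank A\le r}\norm{Z-A}_w\le\frac{\sqrt R}\vartheta\,h\,(\varepsilon_r+C_Lh^p).
\]
We have $\norm{\cdot}_1\le\norm{\cdot}_w$ and $(1+20\sqrt{2R})\sqrt R+1\le31R$. Theorem~\ref{thm:trunc} and (b) therefore give the local error bound
\[
\norm{Y_{k+1}-\Phi_h(Y_k)}_1\le\frac{31R}\vartheta\,h\,(\varepsilon_r+C_Lh^p).
\]
All $Y_k$ lie in $\cP$, so Lemma~\ref{lem:flow} transports each local error, and the initial error, to time $t_N$ with a factor at most $e^{\ell T}$. Summing them proves the theorem.
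\end{proof}

\subsection{Rank-adaptive strategy}

The proofs of Theorems~\ref{thm:structure} and~\ref{thm:apost} allow a different rank in each truncation. Given a tolerance $\mathrm{tol}$, choose the smallest $r$ with $(1+20\kappa)\nu_r(Z_{ki})\le h\,\mathrm{tol}/s$. Then positivity, conservation and the H-theorem still hold, and
\[
\norm{Y_N-X_N}_1\le e^{sc_*\ell t_N}(\delta+t_N\,\mathrm{tol}).
\]
With $\delta$ and $\mathrm{tol}$ of size $h^p$, the method has order $p$ without Assumption~\ref{ass:lowrank}.

\section{Applications}\label{sec:appl}

We use a periodic grid with $n$ cells of width $\Delta x$ in $d$ dimensions, and velocities $v_1,\dots,v_m\in\R^d$. Let $F=\mathcal A+\mathcal Q$, where
\[
\mathcal A(Y)=\frac1{\Delta x}\sum_{\alpha=1}^d\sum_\pm(S_\alpha^\pm-I)\,Y\diag\big((\pm v_{j,\alpha})_+\big)
\]
is upwind transport and $S_\alpha^\pm$ are the periodic shifts. Then $G$ is the average of $I+2\tau\mathcal A$ and $I+2\tau\mathcal Q$. Assume that $2\tau\max_j|v_j|_1\le\Delta x$. The map $I+2\tau\mathcal A$ then applies a doubly stochastic matrix to each column. It preserves $\cP$ and $\mu$ and does not increase $H$. By convexity, it remains to examine $I+2\tau\mathcal Q$. In all three examples $\mathcal Q(Y)\one=0$, so Theorem~\ref{thm:structure}(ii) gives a discrete continuity equation in flux form.

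\subsection{Linear Boltzmann and Fokker--Planck equations}

Let $\mathcal Q(Y)=\diag(\varsigma)YL$, where $\varsigma\ge0$ is a cross section and $L$ is a Markov generator on the velocities with stationary distribution $w>0$. If $2\tau\varsigma_i|L_{jj}|\le1$ for all $i,j$, then $G$ is a Markov matrix with stationary state $X_\infty=n^{-1}\one w^\top$. Assumption~\ref{ass:euler} holds with $\ell=0$, and $\rank G(Y)\le(2d+2)\rank Y$. The relative entropy with respect to $X_\infty$ does not increase under $G$, by the data processing inequality. Hence it does not increase along the low-rank solution. Theorem~\ref{thm:apost} holds with exponential factor $1$, for all times and all meshes.

\subsection{Vlasov--Poisson equations}

Take a periodic velocity grid with shifts $T_\alpha^\pm$ and the Lax--Friedrichs discretization
\[
\mathcal Q(Y)=\frac1{2\Delta v}\sum_{\alpha=1}^d\sum_\pm\diag(\bar E\pm E_\alpha)\,Y\,(T_\alpha^\pm-I).
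\]
The discrete field $E$ is an affine function of $\rho(Y)$, and $\bar E$ bounds its components on $\cP$. If $2\tau d\bar E\le\Delta v$, then $I+2\tau\mathcal Q$ applies a doubly stochastic matrix to each row. The low-rank solution is therefore nonnegative, conserves mass and has nonincreasing $H$. This space discretization does not conserve momentum or energy exactly. The truncation adds no error to either, because momentum, kinetic energy and field energy depend only on the marginals.

\subsection{Nonlinear Boltzmann equation}

A discrete velocity model acts on each row $f$ of $Y$ by
\[
Q(f)=\sum_qB_q\,(f_{j_3}f_{j_4}-f_{j_1}f_{j_2})\,z_q,\qquad z_q=e_{j_1}+e_{j_2}-e_{j_3}-e_{j_4}.
\]
Here $B_q\ge0$, the $e_j$ are the coordinate vectors, and $q=(j_1,j_2,j_3,j_4)$ runs over quadruples of distinct indices for which $z_q$ has zero momentum and energy.

\begin{proposition}
Suppose that $2\tau\max_j|v_j|_1\le\Delta x$ and $2\tau\max_j\sum_{q\ni j}B_q\le1$. For every convex scheme and every $r\ge1$, the iterates of Algorithm~\ref{alg:int} are nonnegative, have rank at most $r$, conserve total mass, momentum and energy exactly, and satisfy $H(Y_{k+1})\le H(Y_k)$.
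\end{proposition}
\begin{proof}
Both $\mathcal A$ and $\mathcal Q$ annihilate the three invariants. Fix a row $f$. Let $S_q=f_{j_1}+f_{j_2}+f_{j_3}+f_{j_4}\le1$ and
\[
f^q=f+\frac{f_{j_3}f_{j_4}-f_{j_1}f_{j_2}}{S_q}\,z_q,
\]
with $f^q=f$ if $S_q=0$. Consider the segment of nonnegative vectors $f+xz_q$. If it is a single point, then $f^q=f$. Otherwise $H$ has an interior minimum on it, where $(f_{j_1}+x)(f_{j_2}+x)=(f_{j_3}-x)(f_{j_4}-x)$, and this point is $f^q$. In both cases $f^q\ge0$ and $H(f^q)\le H(f)$.

With $\lambda_q=2\tau B_qS_q$, we have $f+2\tau Q(f)=f+\sum_q\lambda_q(f^q-f)$. Since $\sum_{q\ni j}\lambda_q\le1$, component $j$ is a convex combination of $f_j$ and the $f_j^q$ with $q\ni j$. It is therefore nonnegative, and convexity of $x\log x$ gives
\[
H(f+2\tau Q(f))-H(f)\le\sum_q\lambda_q\big(H(f^q)-H(f)\big)\le0 .
\]
As $F$ is a polynomial map, Assumption~\ref{ass:euler} holds for some $\ell$. Theorem~\ref{thm:structure} applies.
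\end{proof}

Here $\rank\mathcal Q(Y)\le r(r+1)/2$. With a truncation after every stage, all matrices have rank $O(sr^2)$ for fixed $d$.

\section{Conclusion}\label{sec:concl}

Positivity, conservation and the H-theorem are compatible with a fixed rank, any order in time and a nearly linear cost of truncation. The price is that the truncation error is measured by the sum of the discarded singular values, and Proposition~\ref{prop:sharp} shows that positivity alone already requires this.

The results have limitations. The structure is inherited from the forward Euler method, so the space discretization must have it. For linear discretizations of transport, this restricts the order in space to one. Local momentum and energy are preserved only by the variant of Proposition~\ref{prop:local}, which needs a positive conservative component and has no entropy inequality. The a priori bound uses a low-rank hypothesis on the flow and one truncation per step, and we do not compare the adaptive ranks with best approximation ranks as in \cite{DSZ}. We have not tested the method numerically or studied rounding errors. An extension to tree tensor networks remains open.

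\appendix
\section{Runge--Kutta methods with nonnegative coefficients}\label{app:rk}

The midpoint, Heun and classical fourth-order methods have nonnegative coefficients. For general $p$, take a Gauss rule on $[0,1]$ with nodes $x_l$ and weights $w_l>0$ that is exact for degree $p-1$. For a smooth equation $\dot u=f(u)$ with $u(0)=u_0$, define for $\theta\in[0,1]$
\[
u^0(\theta)=u_0,\qquad u^{k+1}(\theta)=u_0+\theta h\sum_lw_l\,f\big(u^k(x_l\theta)\big).
\]
The quadrature error along the exact solution is $O(h^{p+1})$. By induction, $u^k(\theta)-u(\theta h)=O(h^{k+1})$ for $k\le p$. The value $u^p(1)$ requires finitely many evaluations of $f$. It defines an explicit Runge--Kutta method of order $p$ with nonnegative coefficients.

\section{Estimation of the row and column norms}\label{app:lewis}

The following is the iteration of Cohen and Peng \cite{CP} for $\ell^1$ Lewis weights. We include a short proof of the form that we need.

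\begin{lemma}\label{lem:lewis}
Numbers satisfying \eqref{eq:Delta} with $\kappa=\sqrt{2R}$ can be computed from \eqref{eq:svd} in $O((n+m)R^2\log\log(n+m))$ operations.
\end{lemma}
\begin{proof}
We treat the rows, and may assume $R\ge2$. Put $z_j=\mu_j(v_2(j),\dots,v_R(j))\in\R^{R-1}$ and discard those that vanish. The remaining vectors span $\R^{R-1}$. With $N(x)=\sum_j|z_j^\top x|$ and $x_i=(\sigma_lu_l(i))_l$, we have $\E_j|c_{ij}|=N(x_i)$. For positive weights $w$, define
\[
B(w)=\sum_j\frac{z_jz_j^\top}{w_j},\qquad \Gamma(w)_j=\big(z_j^\top B(w)^{-1}z_j\big)^{1/2}.
\]
The map $\Gamma$ is order preserving, homogeneous of degree $1/2$, and invariant under linear changes of coordinates. Let $w^0=\one$ and $w^{k+1}=\Gamma(w^k)$. In coordinates with $B(w^0)=I$, we have $w^1_j=|z_j|\le1$ and $\operatorname{tr}B(w^1)=\sum_j|z_j|\le m$. Hence $m^{-1/2}w^1\le w^2\le w^1$, and by induction
\[
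m^{-2^{-k}}w^k\le w^{k+1}\le w^k\qquad(k\ge1).
\]
Take $k=1+\lceil\log_2\log_2m\rceil$, $w=w^k$ and $|x|_B^2=x^\top B(w)x$. Since $|z_j^\top x|\le\Gamma(w)_j|x|_B\le w_j|x|_B$, we get $|x|_B^2\le N(x)|x|_B$. The identity $\sum_j\Gamma(w)_j^2/w_j=R-1$ and the bound $\Gamma(w)^2\ge w^2/2$ give $\sum_jw_j\le2R$. By the Cauchy--Schwarz inequality,
\[
|x|_B\le N(x)\le\sqrt{2R}\,|x|_B .
\]
So $\Delta_i=|x_i|_B/2$ is admissible. Each iteration costs $O(mR^2)$, and all $\Delta_i$ together cost $O(nR^2)$.
\end{proof}

\end{document}
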